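\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{{\bf b}}
\newcommand{\cc}{{\bf c}}
\newcommand{\EX}{\mathcal{E}^{\rm EX}}
\newcommand{\EL}{\mathcal{E}^{\rm el}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A simultaneous moving particle lemma]{A simultaneous moving particle lemma for the exclusion process on a weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every inequality between the Dirichlet energies of two symmetric random walks on a finite set passes to the corresponding exclusion processes, with the loss of a universal factor. The best such factor lies between $2$ and $113$. Chen's moving particle lemma is the case in which the dominated walk has a single edge. For several pairs of sites, our result replaces the sum of the effective resistances by the largest eigenvalue of the transfer resistance matrix. We also treat product measures of non-constant density. The proof combines electric flows with an identity for the spin current of the Heisenberg ferromagnet.
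\end{abstract}

\maketitle

\section{Introduction and main results}

Many estimates for the exclusion process require a bound on the cost of long jumps in terms of the jumps that the dynamics performs; see \cite{KL} for their role in hydrodynamic limits, and \cite{DSC,AK,HS} for their role in mixing. In this paper we determine the cost of an arbitrary family of jumps on an arbitrary weighted graph, up to a universal factor.

Let $V$ be a finite set with $|V|\geq 2$. By \emph{weights} we mean nonnegative numbers $\bb=(b_{xy})$ indexed by the unordered pairs $xy$ of distinct points of $V$, and $\sum_{xy}$ always runs over such pairs. Throughout, $(G,\cc)$ is a connected weighted graph on $V$: the weights $\cc$ are its conductances, and its edges are the pairs with $c_{xy}>0$. For $\zeta\in\{0,1\}^V$, let $\zeta^{xy}$ be $\zeta$ with the values at $x$ and $y$ exchanged, and put $(\nabla_{xy}f)(\zeta)=f(\zeta^{xy})-f(\zeta)$. Given weights $\bb$ and a measure $\nu$ on $\{0,1\}^V$, define
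\[
\EX_{\bb,\nu}(f)=\frac12\sum_{xy}b_{xy}\,\nu[(\nabla_{xy}f)^2],
\qquad
\EL_{\bb}(h)=\sum_{xy}b_{xy}[h(x)-h(y)]^2
\]
for $f:\{0,1\}^V\to\R$ and $h:V\to\R$, where $\nu[\cdot]$ denotes integration. When $\nu$ is the product Bernoulli measure $\nu_\alpha$ of density $\alpha$, these are the Dirichlet energies of the symmetric exclusion process and of the random walk with jump rates $\bb$.

The moving particle lemma of Chen \cite{Chen} is the inequality
\begin{equation}\label{eq:chen}
\tfrac12\nu_\alpha[(\nabla_{xy}f)^2]\leq R_{\rm eff}(x,y)\,\EX_{\cc,\nu_\alpha}(f),
\qquad\text{where}\quad
R_{\rm eff}(x,y)=\sup_h\frac{[h(x)-h(y)]^2}{\EL_\cc(h)}.
\end{equation}
(All suprema over $h$ are over nonconstant functions.) It concerns one pair of sites. For a weighted family of pairs, the role of the effective resistance is taken by the one-particle comparison constant
\[
\Lambda(\bb,\cc)=\sup_h\frac{\EL_\bb(h)}{\EL_\cc(h)}.
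\]
Call $\bb$ a \emph{star} if all pairs with $b_{xy}>0$ have a vertex in common.

\begin{theorem}\label{thm:main}
For all weights $\bb$, all $\alpha\in[0,1]$, and all $f:\{0,1\}^V\to\R$,
\begin{equation}\label{eq:main}
\EX_{\bb,\nu_\alpha}(f)\leq C_\bb\,\Lambda(\bb,\cc)\,\EX_{\cc,\nu_\alpha}(f),
\end{equation}
where $C_\bb=1$ if $\bb$ is a star, and $C_\bb=113$ otherwise. The same holds with $\nu_\alpha$ replaced by the uniform measure on the configurations with any fixed number of particles.
\end{theorem}

If $\bb$ is the indicator of one pair, then \eqref{eq:main} is exactly \eqref{eq:chen}.

\begin{remark}\label{rem:sharp}
For $0<\alpha<1$, the theorem gives the correct order for every $\bb$ and $\cc$. Indeed, $f(\zeta)=\sum_z h(z)\zeta(z)$ has $\EX_{\bb,\nu_\alpha}(f)=\alpha(1-\alpha)\EL_\bb(h)$ for all $\bb$, so no coefficient smaller than $\Lambda(\bb,\cc)$ is possible in \eqref{eq:main}.

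Moreover, $113$ cannot be replaced by a number below $2$. Let $\cc$ be the indicator of the $4$-cycle $12,23,34,41$, and $\bb$ the indicator of its diagonals $13,24$. Then $\EL_\cc(h)-\EL_\bb(h)=[h(1)-h(2)+h(3)-h(4)]^2$, so $\Lambda(\bb,\cc)=1$. For $f=(\zeta(1)-\zeta(3))(\zeta(2)-\zeta(4))$ we have $\nabla_{13}f=-2f$ and $\nabla_{12}f=(\zeta(1)-\zeta(2))(\zeta(4)-\zeta(3))$. By symmetry, $\EX_{\bb,\nu_\alpha}(f)=4\nu_\alpha[f^2]$ and $\EX_{\cc,\nu_\alpha}(f)=2\nu_\alpha[f^2]$.
\end{remark}

The density may also vary in space. For $\rho:V\to(0,1)$, let $\nu_\rho$ be the product measure under which $x$ is occupied with probability $\rho(x)$, and put
\[
\lambda_x=\frac{\rho(x)}{1-\rho(x)},\qquad \kappa=\frac{\max_x\lambda_x}{\min_x\lambda_x}.
\]

\begin{theorem}\label{thm:disorder}
For all weights $\bb$, all $\rho:V\to(0,1)$, and all $f:\{0,1\}^V\to\R$,
\[
\EX_{\bb,\nu_\rho}(f)\leq \kappa^2\,C_\bb\,\Lambda(\bb,\cc)\,\EX_{\cc,\nu_\rho}(f).
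\]
In particular, $\frac12\nu_\rho[(\nabla_{xy}f)^2]\leq\kappa^2R_{\rm eff}(x,y)\,\EX_{\cc,\nu_\rho}(f)$.
\end{theorem}

Theorem \ref{thm:main} also has a geometric form in which no graph appears.

\begin{theorem}\label{thm:embed}
For every $\alpha\in[0,1]$ and $f:\{0,1\}^V\to\R$ there is a map $F$ from $V$ to a Euclidean space with
\[
\nu_\alpha[(\nabla_{xy}f)^2]\leq\|F(x)-F(y)\|^2\leq113\,\nu_\alpha[(\nabla_{xy}f)^2],\qquad x,y\in V.
\]
\end{theorem}

\subsection{Theorem \ref{thm:main} and earlier comparison results}

The classical method routes each pair along paths and gives a coefficient proportional to the congestion of the routing \cite{DSC,KL}. This can exceed $\Lambda(\bb,\cc)$ by an unbounded factor. For a lattice version with site disorder, which is a precursor of Theorem \ref{thm:disorder}, see \cite[Lemma 5.2]{Quastel}. Better bounds are known for three kinds of $\bb$.

\emph{One pair.} Chen deduced \eqref{eq:chen} from the octopus inequality of Caputo, Liggett, and Richthammer \cite{CLR}; his argument applies whenever $\bb$ is a network reduction of $\cc$. Zhu \cite{Zhu} showed with linear functions that the coefficient in \eqref{eq:chen} is optimal, and Chen \cite{ChenRig} classified the cases of equality. The latter paper also rederives \eqref{eq:chen} from the triangle inequality for $\|\nabla_{xy}f\|$. We use this triangle inequality, and our proof for stars is Chen's argument.

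\emph{Heat kernels.} Alon and Kozma \cite{AK} and Hermon, Kozma, and Salez \cite[Proposition 3]{HKS} used the octopus inequality to treat weights $\bb$ given by the transition probabilities of the walk on $(G,\cc)$.

\emph{The complete graph.} For $\bb\equiv1$ we have $\Lambda(\bb,\cc)=|V|/\gamma$, where $\gamma$ is the spectral gap of the walk. Hermon and Salez \cite{HS} conjectured that $O(|V|/\gamma)$ is a valid coefficient even for the interchange process, in which the particles are labelled, and proved this for products of graphs of fixed size. Building on \cite{HKS}, Alon \cite[Theorem 1.7]{Alon} proved it for all irreducible representations whose first row has length at least $|V|/2$. This includes the exclusion process. Thus the case $\bb\equiv1$ of Theorem \ref{thm:main} is known, apart from the value of the constant.

To our knowledge, a universal constant for general $\bb$ is new. The analogous principle for the zero-range process is due to Hermon and Salez \cite{HSZ}. There, once all particles but one are frozen, the last one is free to visit every vertex, which fails under exclusion.

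Taking nonnegative combinations of octopus inequalities cannot prove Theorem \ref{thm:main}. These inequalities say that $D(x,y)=\nu_\alpha[(\nabla_{xy}f)^2]$ satisfies
\[
\sum_{yz}t_yt_zD(y,z)\leq\Big(\sum_yt_y\Big)\sum_yt_yD(x,y)\qquad(x\in V,\ t\geq0),
\]
and every metric $D$ does so too. Now take for $D$ the graph distance of a bounded-degree expander, and $\bb\equiv1/|V|$. Then $\Lambda(\bb,\cc)$ is bounded, while $\sum b_{xy}D(x,y)/\sum c_{xy}D(x,y)$ is of order $\log|V|$.

Our proof instead uses the well-known identification of the exclusion generator with the spin-$\frac12$ Heisenberg ferromagnet (see \emph{e.g.}\ \cite{Toth}). It is specific to unlabelled particles, and leaves open the conjecture of \cite{HS} for the interchange process.

\subsection{Applications to block estimates and sparsification}

For $x\neq y$, let $\varphi^{xy}$ be the voltage of the unit current from $x$ to $y$. It is determined up to an additive constant by
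\begin{equation}\label{eq:voltage}
\EL_\cc(\varphi^{xy},h)=h(x)-h(y)\quad\text{for all }h:V\to\R,
\end{equation}
where $\EL_\cc(\cdot,\cdot)$ is the associated bilinear form.

\begin{proposition}[Several pairs]\label{prop:pairs}
Given pairs $x_1y_1,\dots,x_my_m$, let ${\bf R}$ be the transfer resistance matrix ${\bf R}_{ij}=\varphi^{x_iy_i}(x_j)-\varphi^{x_iy_i}(y_j)$, and let $\|{\bf R}\|$ be its largest eigenvalue. Then
\[
\frac12\sum_{i=1}^m\nu_\alpha[(\nabla_{x_iy_i}f)^2]\leq113\,\|{\bf R}\|\,\EX_{\cc,\nu_\alpha}(f).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:voltage}, ${\bf R}$ is the Gram matrix of the voltages for $\EL_\cc(\cdot,\cdot)$. Hence $\sum_i[h(x_i)-h(y_i)]^2=\sum_i\EL_\cc(\varphi^{x_iy_i},h)^2\leq\|{\bf R}\|\,\EL_\cc(h)$, and Theorem \ref{thm:main} applies.
\end{proof}

Summing \eqref{eq:chen} over the pairs gives the coefficient $\operatorname{tr}{\bf R}$, which can be $m$ times as large as $\|{\bf R}\|$.

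In a two-blocks estimate the sites $x$ and $y$ are averaged over blocks. For probability measures $\mu,\mu'$ on $V$, put
\[
R_{\rm eff}(\mu,\mu')=\sup_h\frac{(\mu[h]-\mu'[h])^2}{\EL_\cc(h)},\qquad
\Pi(\mu)=\sup_h\frac{\operatorname{Var}_\mu(h)}{\EL_\cc(h)}.
\]

\begin{proposition}[Two blocks]\label{prop:blocks}
For all $\mu,\mu',\alpha$, and $f$,
\[
\frac12\sum_{x,y\in V}\mu(x)\mu'(y)\,\nu_\alpha[(\nabla_{xy}f)^2]
\leq\Big(\sqrt{R_{\rm eff}(\mu,\mu')+\Pi(\mu)+\Pi(\mu')}+31\sqrt{\Pi(\mu)}\Big)^2\,\EX_{\cc,\nu_\alpha}(f).
\]
\end{proposition}

This is proved in \S\ref{sec:proofs}. For point masses it is again \eqref{eq:chen}. By Remark \ref{rem:sharp}, its coefficient is asymptotically optimal when $\Pi(\mu)+\Pi(\mu')=o(R_{\rm eff}(\mu,\mu'))$.

\begin{proposition}[Sparsification]\label{prop:sparse}
There are weights $\bb$, supported on at most $4(|V|-1)$ edges of $G$, such that $\frac1{113}\EX_{\cc,\nu_\alpha}\leq\EX_{\bb,\nu_\alpha}\leq1017\,\EX_{\cc,\nu_\alpha}$ for every $\alpha$.
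\end{proposition}

\begin{proof}
Batson, Spielman, and Srivastava \cite[Theorem 1.1, with $d=4$]{BSS} give weights $\bb$ on at most $4(|V|-1)$ edges of $G$ with $\EL_\cc\leq\EL_\bb\leq9\,\EL_\cc$. In particular $\bb$ is connected. Apply Theorem \ref{thm:main} in both directions.
\end{proof}

Basu, Brakensiek, Kothari, and Putterman \cite{BBKP} obtain the finer accuracy $1\pm\epsilon$ with $\tilde O(|V|/\epsilon^2)$ edges. Proposition \ref{prop:sparse} removes the logarithmic factors at constant accuracy.

We proceed as follows. Two facts about electric networks are proved in \S\ref{sec:networks}. In \S\ref{sec:spin} we derive an operator identity for the spin current of a flow. In \S\ref{sec:flow} we use it to bound $\|\nabla_{xy}f\|^2$ by a quadratic form evaluated at a unit flow from $x$ to $y$. The essential point is that this form does not depend on $x$ or $y$. The main results are deduced in \S\ref{sec:proofs}.

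\section{Electric flows and network reduction}\label{sec:networks}

A \emph{flow} is an antisymmetric function $\theta:V\times V\to\R$. It is a \emph{unit flow from $x$ to $y$} if $\sum_v\theta_{uv}={\bf 1}_{u=x}-{\bf 1}_{u=y}$ for all $u$. By \eqref{eq:voltage}, the current
\[
\theta^{xy}_{uv}=c_{uv}[\varphi^{xy}(u)-\varphi^{xy}(v)]
\]
is such a flow. By the maximum principle $\varphi^{xy}$ is smallest at $y$, so
\begin{equation}\label{eq:sink}
\theta^{xy}_{vy}\geq0\quad\text{for all }v\in V.
\end{equation}
The first lemma is the usual projection onto gradients, \emph{cf.}\ \cite[Chapter 2]{LP}.

\begin{lemma}\label{lem:project}
Let $\omega$ be an antisymmetric function from $V\times V$ to a Euclidean space. There is a map $F$ from $V$ to that space such that
\[
\sum_{uv}c_{uv}\|F(u)-F(v)\|^2\leq\sum_{uv}c_{uv}\|\omega_{uv}\|^2
\qquad\text{and}\qquad
F(x)-F(y)=\sum_{uv}\theta^{xy}_{uv}\omega_{uv}\quad(x\neq y).
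\]
\end{lemma}

\begin{proof}
Working in coordinates, we may assume that $\omega$ is real-valued. Let $F$ minimize $\sum_{uv}c_{uv}[F(u)-F(v)-\omega_{uv}]^2$. Then $\EL_\cc(F,h)=\sum_{uv}c_{uv}\omega_{uv}[h(u)-h(v)]$ for every $h$. The choice $h=F$ and the Cauchy--Schwarz inequality give the first claim. The choice $h=\varphi^{xy}$ gives the second.
\end{proof}

The second lemma is needed only for Theorem \ref{thm:disorder}. It says that network reduction lowers the energy even when some of the retained vertices are blocked.

\begin{lemma}\label{lem:reduce}
For each nonempty $U\subset V$ there are connected conductances $\cc^U$ on $U$ such that:
\begin{enumerate}
\item[(i)] for $h:U\to\R$, the energy $\EL_{\cc^U}(h)$ is the minimum of $\EL_\cc$ over all extensions of $h$ to $V$;
\item[(ii)] for all $\eta\subset U$ and $h:V\setminus\eta\to\R$,
\[
\sum_{uv\subset U\setminus\eta}c^U_{uv}[h(u)-h(v)]^2\leq\sum_{uv\subset V\setminus\eta}c_{uv}[h(u)-h(v)]^2.
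\]
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it suffices to treat $U=V\setminus\{z\}$. Put $c_z=\sum_{u\in U}c_{uz}$ and $c^U_{uv}=c_{uv}+c_{uz}c_{vz}/c_z$; these conductances are connected. For any $B\subset U$,
\[
\sum_{uv\subset B}c_{uz}c_{vz}[h(u)-h(v)]^2
=\Big(\sum_{u\in B}c_{uz}\Big)\sum_{u\in B}c_{uz}[h(u)-h(z)]^2-\Big(\sum_{u\in B}c_{uz}[h(u)-h(z)]\Big)^2.
\]
With $B=U$ this gives (i), since the last square vanishes for a suitable $h(z)$. With $B=U\setminus\eta$ it gives (ii), since $\sum_{u\in B}c_{uz}\leq c_z$.
\end{proof}

\section{Swap operators and the spin current}\label{sec:spin}

Let $\HH=\bigotimes_{u\in V}\mathbb{C}^2$ be the space of complex functions on $\{0,1\}^V$. We regard it as a Euclidean space with $\ip fg=\operatorname{Re}\sum_\zeta\overline{f(\zeta)}g(\zeta)$. Put
\[
(\tau_{uv}f)(\zeta)=f(\zeta^{uv}),\qquad\Delta_{uv}=1-\tau_{uv}=-\nabla_{uv},\qquad\Delta_{uu}=0.
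\]
These operators are self-adjoint, $\tau_{uv}\Delta_{uv}=-\Delta_{uv}$, and $\Delta_{uv}^2=2\Delta_{uv}$. For a given $f\in\HH$ we write
\[
d(u,v)=\|\Delta_{uv}f\|,\qquad\text{so that}\quad\ip f{\Delta_{uv}f}=\tfrac12d(u,v)^2.
\]

\begin{lemma}[{\cite[\S3.1]{ChenRig}}]\label{lem:triangle}
The function $d$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $u,v,w$ be distinct. Group the configurations by their values off $\{u,v,w\}$ and their number of particles on $\{u,v,w\}$. Groups with $0$ or $3$ such particles contribute nothing to the three distances. Any other group has three elements, indexed by the site whose value differs from the other two. If $f_u,f_v,f_w$ are the values of $f$ on the group, it contributes $2|f_u-f_v|^2$ to $d(u,v)^2$, and likewise for the other two pairs. Now apply Minkowski's inequality.
\end{proof}

We write $\{S,T\}=ST+TS$ and $[S,T]=ST-TS$. The identities in the next two lemmas are standard spin-$\frac12$ algebra; we include the verifications.

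\begin{lemma}\label{lem:swap}
For distinct $u,v,w,x$,
\begin{align}
\{\Delta_{uv},\Delta_{uw}\}&=\Delta_{uv}+\Delta_{uw}-\Delta_{vw},\label{eq:three}\\
\Delta_{uv}\Delta_{uw}\Delta_{uv}&=\Delta_{uv}\tau_{uw}\Delta_{uv}=\Delta_{uv},\label{eq:sandwich}\\
\Delta_{uv}\tau_{xu}\Delta_{uw}+\Delta_{uw}\tau_{xu}\Delta_{uv}&=\Delta_{xv}\Delta_{uw}+\Delta_{xw}\Delta_{uv}-\Delta_{xu}\Delta_{vw}.\label{eq:four}
\end{align}
Moreover, if $(t_v)_{v\in V}$ are real numbers with sum zero, then for every $z\in V$,
\begin{equation}\label{eq:star}
-\frac12\sum_{v,w\in V}t_vt_w\Delta_{vw}=\Big(\sum_vt_v\Delta_{zv}\Big)^2-\sum_vt_v^2\Delta_{zv}.
\end{equation}
\end{lemma}

\begin{proof}
In any configuration two of the sites $u,v,w$ have the same value. Hence the antisymmetrizer $1-\tau_{uv}-\tau_{uw}-\tau_{vw}+\{\tau_{uv},\tau_{uw}\}$ vanishes, which is \eqref{eq:three}.

Conjugation by $\tau_{uv}$ shows that $\Delta_{uv}\Delta_{uw}\Delta_{uv}=\Delta_{uv}\Delta_{vw}\Delta_{uv}$. Multiplying \eqref{eq:three} on both sides by $\Delta_{uv}$ therefore gives $4\Delta_{uv}\Delta_{uw}\Delta_{uv}=4\Delta_{uv}$, and \eqref{eq:sandwich} follows.

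For any operators, $2(SYT+TYS)=\{\{S,Y\},T\}+\{\{T,Y\},S\}-\{\{S,T\},Y\}$. Take $S=\Delta_{uv}$, $T=\Delta_{uw}$, $Y=\Delta_{xu}$, and apply \eqref{eq:three} to the inner brackets. We get
\[
SYT+TYS=\{S,T\}-\Delta_{xv}T-\Delta_{xw}S+\Delta_{vw}Y,
\]
which is \eqref{eq:four}.

Finally, $\{\Delta_{zv},\Delta_{zw}\}=\Delta_{zv}+\Delta_{zw}-\Delta_{vw}+2\cdot{\bf 1}_{v=w}\Delta_{zv}$ for all $z,v,w$, distinct or not. Multiply by $\frac12t_vt_w$ and sum to get \eqref{eq:star}.
\end{proof}

Let $\sigma_u=(\sigma_u^1,\sigma_u^2,\sigma_u^3)$ be the Pauli matrices acting on the factor $u$. They are self-adjoint and unitary, commute at different sites, and satisfy $\sigma_u^j\sigma_u^k=\delta_{jk}+i\sum_l\epsilon_{jkl}\sigma_u^l$. Dot and cross products of triples of operators are given by the usual formulas, with the order of the factors kept. Recall that
\begin{equation}\label{eq:pauli}
\sigma_u\cdot\sigma_v=1-2\Delta_{uv}\quad(u\neq v),\qquad
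(\sigma_x\cdot T)^2=T\cdot T+i\,\sigma_x\cdot(T\times T),
\end{equation}
the latter for any triple $T$ whose components commute with those of $\sigma_x$. The \emph{spin current} from $u$ to $v\neq u$ is the self-adjoint triple $J_{uv}=\sigma_u\times\sigma_v=-J_{vu}$.

\begin{lemma}\label{lem:current}
For distinct $u,v,w$,
\begin{align}
2\sigma_u\Delta_{uv}&=\sigma_u-\sigma_v+iJ_{uv},\label{eq:split}\\
\textstyle\sum_j[\sigma_u^j,J_{uv}^j]&=4i\,\sigma_u\cdot\sigma_v,\label{eq:AJ}\\
J_{uv}\times J_{uv}&=2i(\sigma_u+\sigma_v),\label{eq:JJ1}\\
J_{uv}\times J_{uw}+J_{uw}\times J_{uv}&=2i\big(\sigma_v(\sigma_u\cdot\sigma_w)+\sigma_w(\sigma_u\cdot\sigma_v)\big).\label{eq:JJ2}
\end{align}
In particular, $\sigma_u\Delta_{uv}$ is antisymmetric in $u,v$.
\end{lemma}

\begin{proof}
The multiplication rule gives $\sigma_u(\sigma_u\cdot\sigma_v)=\sigma_v-iJ_{uv}$, hence \eqref{eq:split}. It also gives \eqref{eq:AJ}, because $\sum_{j,k}\epsilon_{jkl}\epsilon_{jkm}=2\delta_{lm}$. For the other two identities it suffices, by cyclic symmetry, to check the third component. Abbreviating $\sigma_u^j$ to $u_j$, we have
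\begin{align*}
[J_{uv}^1,J_{uv}^2]&=[u_2v_3-u_3v_2,\;u_3v_1-u_1v_3]=2i(u_3+v_3),\\
[J_{uv}^1,J_{uw}^2]&=[u_2v_3-u_3v_2,\;u_3w_1-u_1w_3]=2i(u_1v_3w_1+u_2v_2w_3+u_3v_3w_3).
\end{align*}
The first line is \eqref{eq:JJ1}. Adding the second line to its image under $v\leftrightarrow w$ gives \eqref{eq:JJ2}.
\end{proof}

Identity \eqref{eq:split} is the reason for introducing spins. Its left side, applied to $f$, is controlled by $d(u,v)$. On its right side, the term $\sigma_u-\sigma_v$ telescopes along any flow. The current does not telescope, and we handle it by using one site $x$ as a reference spin.

Fix $x\in V$ and a flow $\theta$, and let $V_x=V\setminus\{x\}$. For $u\in V_x$ put
\[
a_u=\sum_{v\in V_x}\theta_{uv},\quad
K_u=\sum_{v\in V_x}\theta_{uv}\Delta_{uv},\quad
S_u=\sum_{v\in V_x}\theta_{uv}^2\Delta_{uv},\quad
X_u=-\frac12\sum_{v,w\in V_x}\theta_{uv}\theta_{uw}\Delta_{vw}.
\]
By \eqref{eq:sandwich} we have $\Delta_{xu}K_u\Delta_{xu}=a_u\Delta_{xu}$, and so
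\begin{equation}\label{eq:H}
H_u:=\sum_{v\in V_x}\theta_{uv}\Delta_{xv}=\tau_{xu}K_u\tau_{xu}=K_u-\{\Delta_{xu},K_u\}+a_u\Delta_{xu}.
\end{equation}
By \eqref{eq:split},
\[
\Omega:=\sum_{uv\subset V_x}\theta_{uv}\sigma_u\Delta_{uv}=A+iJ,
\qquad\text{where}\quad
A=\frac12\sum_{u\in V_x}a_u\sigma_u,\quad J=\frac12\sum_{uv\subset V_x}\theta_{uv}J_{uv}.
\]

\begin{proposition}[Spin current identity]\label{prop:identity}
We have
\begin{equation}\label{eq:identity}
(\sigma_x\cdot A)^2+(\sigma_x\cdot J)^2=\Omega^*\cdot\Omega+\sum_{u\in V_x}Q_u,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_u=2a_u^2\Delta_{xu}-a_u\{\Delta_{xu},K_u\}+S_u-2K_u\tau_{xu}K_u+2\Delta_{xu}X_u.
\end{equation}
\end{proposition}

\begin{proof}
All vertex sums in this proof are over $V_x$, and $\sum_{v\neq w}$ is over ordered pairs. Since $\Omega^*\cdot\Omega=A\cdot A+J\cdot J+i\sum_j[A^j,J^j]$, formula \eqref{eq:pauli} gives
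\begin{equation}\label{eq:comm}
(\sigma_x\cdot A)^2+(\sigma_x\cdot J)^2-\Omega^*\cdot\Omega
=i\,\sigma_x\cdot(A\times A)-i\sum_j[A^j,J^j]+i\,\sigma_x\cdot(J\times J).
\end{equation}
From $\sigma_u\times\sigma_u=2i\sigma_u$ and \eqref{eq:AJ}, the first two terms are
\[
i\,\sigma_x\cdot(A\times A)=\sum_u\big(-\tfrac12a_u^2+a_u^2\Delta_{xu}\big),\qquad
-i\sum_j[A^j,J^j]=\sum_u\big(a_u^2-2a_uK_u\big).
\]
In $J\times J$ the contributions of disjoint pairs cancel. By \eqref{eq:JJ1} and \eqref{eq:JJ2},
\begin{align*}
J\times J&=\frac i2\sum_u\Big(\sum_v\theta_{uv}^2\sigma_v+\sum_{v\neq w}\theta_{uv}\theta_{uw}\,\sigma_v(1-2\Delta_{uw})\Big)\\
&=\frac i2\sum_u\Big(a_u\sum_v\theta_{uv}\sigma_v-2\sum_{v\neq w}\theta_{uv}\theta_{uw}\,\sigma_v\Delta_{uw}\Big).
\end{align*}
Hence, with $Z_u=\sum_{v\neq w}\theta_{uv}\theta_{uw}\Delta_{xv}\Delta_{uw}$,
\[
i\,\sigma_x\cdot(J\times J)=\sum_u\big(-\tfrac12a_u^2+a_uH_u+a_uK_u-S_u-2Z_u\big).
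\]
The scalar terms cancel, and the right side of \eqref{eq:comm} equals
\[
\sum_u\big(a_u^2\Delta_{xu}+a_u(H_u-K_u)-S_u-2Z_u\big).
\]
Expand $K_u\tau_{xu}K_u$, using \eqref{eq:sandwich} for the diagonal terms and \eqref{eq:four} for the others. This gives $K_u\tau_{xu}K_u=S_u+Z_u+\Delta_{xu}X_u$. Eliminating $Z_u$ by this formula and $H_u$ by \eqref{eq:H}, we obtain \eqref{eq:Q}.
\end{proof}

\section{Moving particle lemma along a flow}\label{sec:flow}

Fix $f\in\HH$. To a flow $\theta$ we attach
\[
\Psi=\sum_{uv}\theta_{uv}\,\sigma_u\Delta_{uv}f\in\HH^3,\qquad
g_u=\sum_{v\in V}\theta_{uv}\Delta_{uv}f\in\HH,\qquad
s_u=\sum_{v\in V}\theta_{uv}^2\,d(u,v)^2.
\]
These sums run over all of $V$, with no distinguished vertex.

\begin{proposition}\label{prop:flow}
Let $x\neq y$, and let $\theta$ be a unit flow from $x$ to $y$ with $\theta_{vy}\geq0$ for all $v$. Then
\begin{equation}\label{eq:flow}
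d(x,y)^2\leq17\,\|\Psi\|^2+18\sum_{u\in V}\|g_u\|^2+13\sum_{u\in V}s_u.
\end{equation}
\end{proposition}

For the rest of this section we assume these hypotheses and use the notation of \S\ref{sec:spin}. Put
\[
\delta=\Delta_{xy}f,\qquad p_u=\theta_{xu}\Delta_{xu}f\quad(u\in V_x).
\]
For $u\in V_x$ we have $a_u=\theta_{xu}-{\bf 1}_{u=y}$, and
\begin{equation}\label{eq:dictionary}
a_u\Delta_{xu}f=p_u-{\bf 1}_{u=y}\,\delta,\qquad
K_uf=g_u+p_u,\qquad
\ip f{S_uf}=\tfrac12\big(s_u-\|p_u\|^2\big).
\end{equation}
Also $\sum_{u\in V_x}\|p_u\|^2=s_x$. We first bound the remainders $Q_u$.

\begin{lemma}\label{lem:remainder}
We have
\begin{align}
\ip f{Q_yf}&\leq\|\delta\|^2+2\ip\delta{g_y}+3\|g_y\|^2+\tfrac32\|p_y\|^2+\tfrac12s_y,\label{eq:Qy}\\
\ip f{Q_uf}&\leq9\|g_u\|^2+6\|p_u\|^2+\tfrac{13}2s_u\qquad(u\neq x,y).\label{eq:Qu}
\end{align}
\end{lemma}

\begin{proof}
Fix $u\in V_x$. Write $\tau=\tau_{xu}$ and $\Delta=\Delta_{xu}$, and drop the subscript $u$ from $a,K,S,X,H,Q,g,p,s$. Since $\theta_{uu}=0$, the operator $X$ involves neither $x$ nor $u$, so it commutes with $\tau$. In both cases we use $-\ip f{K\tau Kf}\leq\|g+p\|^2$.

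Let $u=y$. The numbers $\theta_{yv}$ all have the same sign, so $X\leq0$ and hence $\Delta X\leq0$. By \eqref{eq:Q} and \eqref{eq:dictionary},
\begin{align*}
\ip f{Qf}&\leq\|p-\delta\|^2-2\ip{p-\delta}{g+p}+\tfrac12(s-\|p\|^2)+2\|g+p\|^2\\
&=\|\delta\|^2+2\ip\delta g+2\|g\|^2+2\ip pg+\tfrac12\|p\|^2+\tfrac12s.
\end{align*}
As $2\ip pg\leq\|p\|^2+\|g\|^2$, this gives \eqref{eq:Qy}.

Now let $u\neq y$, so that $a=\theta_{xu}$. Put $P=\frac12(1+\tau)=1-\frac12\Delta$ and
\[
Y=-\frac12\sum_{v,w\in V}\theta_{uv}\theta_{uw}\Delta_{vw}=X+aH.
\]
Because $X$ commutes with the projection $P$, we have $\Delta X=2(X-PXP)$. Also $PHP=PKP=K-\frac12\{\Delta,K\}+\frac14a\Delta$, so \eqref{eq:H} gives $H-PHP=\frac34a\Delta-\frac12\{\Delta,K\}$. Substituting $X=Y-aH$ in \eqref{eq:Q}, we find
\begin{equation}\label{eq:Q2}
Q=-a^2\Delta+a\{\Delta,K\}+S-2K\tau K+4Y-4PYP.
\end{equation}

Since $\sum_{v\in V}\theta_{uv}=0$, formula \eqref{eq:star} applies to $Y$ with any base point $z$. We use it twice. The choice $z=u$ gives
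\[
\ip f{Yf}=\|g\|^2-\tfrac12s.
\]
Next, let $z$ minimize $d(u,z)$ over $V\setminus\{u\}$. For $v\neq u$, let $z',v'$ be the images of $z,v$ under the transposition of $x$ and $u$. Then $z'\in\{z,u\}$ and $v'\in\{v,u\}$. By Lemma \ref{lem:triangle}, both $d(z,v)$ and $d(z',v')$ are at most $d(z,u)+d(u,v)\leq2d(u,v)$. Therefore
\[
\|\Delta_{zv}Pf\|=\tfrac12\|\Delta_{zv}f+\tau\Delta_{z'v'}f\|\leq2d(u,v).
\]
Dropping the square in \eqref{eq:star}, we obtain
\[
-\ip{Pf}{YPf}\leq\frac12\sum_{v\in V}\theta_{uv}^2\|\Delta_{zv}Pf\|^2\leq2s.
\]
Inserting these two estimates and \eqref{eq:dictionary} in \eqref{eq:Q2} yields
\begin{align*}
\ip f{Qf}&\leq-\tfrac12\|p\|^2+2\ip p{g+p}+\tfrac12(s-\|p\|^2)+2\|g+p\|^2+4\|g\|^2-2s+8s\\
&=6\|g\|^2+6\ip pg+3\|p\|^2+\tfrac{13}2s,
\end{align*}
and \eqref{eq:Qu} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Put $k=\sum_j\sigma_x^j\Psi^j$ and $m=k-g_x$. By the Cauchy--Schwarz inequality, $\|k\|^2\leq3\|\Psi\|^2$. Separating the pairs that contain $x$, we have $\Omega f=\Psi-\sigma_xg_x$. Hence
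\[
\|\Omega f\|^2=\|\Psi\|^2-2\ip k{g_x}+3\|g_x\|^2,\qquad(\sigma_x\cdot\Omega)f=k-3g_x.
\]
Since $\sum_{u\in V_x}a_u=0$, formulas \eqref{eq:pauli} and \eqref{eq:dictionary} give
\[
(\sigma_x\cdot A)f=-\sum_{u\in V_x}a_u\Delta_{xu}f=\delta-g_x,
\qquad\text{and so}\qquad
i(\sigma_x\cdot J)f=k-2g_x-\delta.
\]
The operators $\sigma_x\cdot A$ and $\sigma_x\cdot J$ are self-adjoint. Evaluated at $f$, identity \eqref{eq:identity} therefore reads
\[
\|\delta-g_x\|^2+\|k-2g_x-\delta\|^2=\|\Psi\|^2-2\ip k{g_x}+3\|g_x\|^2+\sum_{u\in V_x}\ip f{Q_uf}.
\]
After expanding the squares, this becomes
\[
\|\delta\|^2+\|\delta-m\|^2+\|g_x\|^2=\|\Psi\|^2+\sum_{u\in V_x}\ip f{Q_uf}.
\]
Apply Lemma \ref{lem:remainder}, cancel $\|\delta\|^2$, and use $\sum_u\|p_u\|^2=s_x$:
\begin{equation}\label{eq:almost}
\|\delta-m\|^2-2\ip\delta{g_y}\leq\|\Psi\|^2-\|g_x\|^2+3\|g_y\|^2+9\sum_{u\neq x,y}\|g_u\|^2+\frac{13}2\sum_{u\in V}s_u.
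\end{equation}
On the other hand,
\begin{equation}\label{eq:square}
\tfrac12\|\delta\|^2\leq\|\delta-m\|^2-2\ip\delta{g_y}+2\|m\|^2+6\|g_y\|^2,
\end{equation}
because the two sides differ by $\frac12\|\delta-2m-2g_y\|^2+\|m-2g_y\|^2$. Finally,
\[
2\|m\|^2\leq\tfrac52\|k\|^2+10\|g_x\|^2\leq\tfrac{15}2\|\Psi\|^2+10\|g_x\|^2.
\]
Combining this with \eqref{eq:almost} and \eqref{eq:square}, we get $\frac12\|\delta\|^2\leq\frac{17}2\|\Psi\|^2+9\sum_u\|g_u\|^2+\frac{13}2\sum_us_u$, which is \eqref{eq:flow}.
\end{proof}

\section{Moving particle lemma for arbitrary weights}\label{sec:proofs}

For $f\in\HH$ and weights $\bb$, write $D_\bb=\sum_{uv}b_{uv}\,d(u,v)^2$.

\begin{lemma}\label{lem:F}
For every $f\in\HH$ there is a map $F$ from $V$ to a Euclidean space such that
\[
d(x,y)\leq\|F(x)-F(y)\|\quad\text{for all }x,y,\qquad\text{and}\qquad\sum_{uv}c_{uv}\|F(u)-F(v)\|^2\leq113\,D_\cc.
\]
\end{lemma}

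\begin{proof}
Let $(e_u)$ and $(e_{(u,v)})$ be the standard bases of $\R^V$ and $\R^{V\times V}$. Define an element of $\HH^3\oplus(\R^V\otimes\HH)\oplus\R^{V\times V}$ by
\[
\omega_{uv}=\Big(\sqrt{17}\,\sigma_u\Delta_{uv}f,\ \ \sqrt{18}\,(e_u-e_v)\otimes\Delta_{uv}f,\ \ \sqrt{13}\,d(u,v)\,(e_{(u,v)}-e_{(v,u)})\Big).
\]
It is antisymmetric in $u,v$ by Lemma \ref{lem:current}. The Pauli matrices are unitary, so
\[
\|\omega_{uv}\|^2=(3\cdot17+2\cdot18+2\cdot13)\,d(u,v)^2=113\,d(u,v)^2.
\]
For any flow $\theta$, the right side of \eqref{eq:flow} equals $\|\sum_{uv}\theta_{uv}\omega_{uv}\|^2$. Take $F$ from Lemma \ref{lem:project}. The second claim is then immediate. The first is Proposition \ref{prop:flow} for $\theta=\theta^{xy}$, which is admissible by \eqref{eq:sink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be any of the measures in the statement. Then $\nu(\zeta^{xy})=\nu(\zeta)$, so the distance $d$ attached to the function $\zeta\mapsto\sqrt{\nu(\zeta)}f(\zeta)$ satisfies
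\begin{equation}\label{eq:dnu}
d(x,y)^2=\nu[(\nabla_{xy}f)^2],\qquad D_\bb=2\,\EX_{\bb,\nu}(f).
\end{equation}
Write $\Lambda=\Lambda(\bb,\cc)$ and take $F$ from Lemma \ref{lem:F}. Applying the definition of $\Lambda$ to each coordinate of $F$, we obtain
\[
D_\bb\leq\sum_{xy}b_{xy}\|F(x)-F(y)\|^2\leq\Lambda\sum_{uv}c_{uv}\|F(u)-F(v)\|^2\leq113\,\Lambda\,D_\cc.
\]
If $\bb$ is a star centered at $x$, put $h=d(x,\cdot)$. Lemma \ref{lem:triangle} gives $D_\bb=\EL_\bb(h)\leq\Lambda\,\EL_\cc(h)\leq\Lambda D_\cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disorder}]
Identify configurations with subsets of $V$, so that $\nu_\rho(\eta)$ is proportional to $\lambda^\eta:=\prod_{z\in\eta}\lambda_z$. Multiplying all $\lambda_z$ by a constant changes $\nu_\rho$ by a function of the particle number, which can be absorbed into $f$. We may thus assume $\kappa^{-1}\leq\lambda_z\leq1$. For $z\notin\eta$ put $h_\eta(z)=f(\eta\cup\{z\})$. For $U\subset V$ and any pair $uv\subset V$, put
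\[
T_{uv}=\sum_{\eta\subset V\setminus\{u,v\}}\lambda^\eta\,[h_\eta(u)-h_\eta(v)]^2,\qquad
T^U_{uv}=\sum_{\eta\subset U\setminus\{u,v\}}[h_\eta(u)-h_\eta(v)]^2.
\]
Up to a factor independent of $uv$, we have $\nu_\rho[(\nabla_{uv}f)^2]=(\lambda_u+\lambda_v)T_{uv}$.

Let $|U|\geq2$. By Lemma \ref{lem:reduce}(i), the restriction of $\bb$ to $U$ satisfies $\Lambda(\bb|_U,\cc^U)\leq\Lambda:=\Lambda(\bb,\cc)$. Apply Theorem \ref{thm:main} on $U$, with $\alpha=\frac12$, to the restriction of $f$ to subsets of $U$. Then apply Lemma \ref{lem:reduce}(ii) to $h_\eta$ for each $\eta\subset U$. This gives
\[
\sum_{uv\subset U}b_{uv}T^U_{uv}\leq C_\bb\Lambda\sum_{uv\subset U}c^U_{uv}T^U_{uv}\leq C_\bb\Lambda\sum_{uv\subset V}c_{uv}T^U_{uv}.
\]
The inequality between the outer terms is trivial when $|U|\leq1$.

Now let $U$ be random, containing each $z$ independently with probability $\lambda_z$. Then $T^U_{uv}$ has mean $T_{uv}$ and is independent of the event $\{u,v\in U\}$. Taking expectations,
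\[
\sum_{uv}b_{uv}\lambda_u\lambda_vT_{uv}\leq C_\bb\Lambda\sum_{uv}c_{uv}T_{uv}.
\]
The theorem follows from $\lambda_u+\lambda_v\leq2\kappa\lambda_u\lambda_v$ and $1\leq\frac\kappa2(\lambda_u+\lambda_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
We use the duality argument of Linial, London, and Rabinovich \cite{LLR}. Take $d$ as in \eqref{eq:dnu}. Let $\mathcal K$ be the set of arrays $(t_{uv})$ for which some Euclidean map $F$ satisfies $d(u,v)^2\leq\|F(u)-F(v)\|^2\leq t_{uv}$ for all pairs. Squared Euclidean distances form a closed convex cone, so $\mathcal K$ is closed and convex. It is nonempty and stable under increasing coordinates. If $113\,d^2\notin\mathcal K$, a separating hyperplane therefore gives nonnegative weights $\cc$ with
\[
113\,D_\cc<\inf_{t\in\mathcal K}\sum_{uv}c_{uv}t_{uv}.
\]
This persists if a small positive constant is added to every $c_{uv}$, so we may take $\cc$ connected. That contradicts Lemma \ref{lem:F}.
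\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Take $d$ as in \eqref{eq:dnu} and put $h(z)=\sum_u\mu(u)d(u,z)$. By Lemma \ref{lem:triangle}, $\EL_\cc(h)\leq D_\cc$ and
\[
d(x,y)\leq[h(y)-h(x)]+2h(x).
\]
In $L^2(\mu\otimes\mu')$, the bracket has squared norm
\[
(\mu[h]-\mu'[h])^2+\operatorname{Var}_\mu(h)+\operatorname{Var}_{\mu'}(h)\leq\big(R_{\rm eff}(\mu,\mu')+\Pi(\mu)+\Pi(\mu')\big)D_\cc.
\]
The weights $b_{uv}=2\mu(u)\mu(v)$ have $\EL_\bb=2\operatorname{Var}_\mu$. Jensen's inequality and Theorem \ref{thm:main} thus give $\mu[h^2]\leq D_\bb\leq226\,\Pi(\mu)D_\cc$. Since $2\sqrt{226}<31$, Minkowski's inequality completes the proof.
\end{proof}

\end{document}
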